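\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{With Four Bidders, a Credible Second-Price Auction\\ on a Grid Protects No One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Nakamura and Okamoto show that a credible second-price auction on a finite grid can conceal the low losing values of at most two bidders. I determine exactly who can be protected. With four or more bidders, no one can. With three, only the bidder in the middle of the tie-breaking order can. This holds even if all parties randomize privately and protection means only that the seller cannot rule out a low value. On arbitrary value sets, with continuous clocks allowed, at most one bidder can be protected. The same bound holds for all efficient, incentive-compatible payment rules on grids with at least seven values, and both bounds are attained. If privacy is required only when the outcome is unchanged, the impossibility for general payments fails: every grid has a three-bidder counterexample.
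\end{abstract}

Can a seller who lacks commitment promise privacy to even one bidder? A bidder who loses a second-price auction with a value below the price has no influence on the outcome, and he may prefer that the seller not learn how low his value is. Call him \emph{protected} if the auction always conceals this. \citet{NO} prove that no finite deterministic protocol protects all bidders while being \emph{prior-free credible}, that is, while leaving the seller no undetectable deviation that sometimes raises revenue and never lowers it. Their sharpest bound allows two protected bidders. They leave open the effects of private randomization, of continuous values, and of payments that depend on low losing values.

There is a natural way to protect one bidder: hold him back until an ascending auction among the others has a single survivor. Suppose values lie in $\{0,\ldots,100\}$, there are three bidders, and smaller indices win ties. First hold back bidder 3. If bidder 2 accepts 11 and bidder 1 drops out with value 10, then bidder 3 loses whether his value is 10 or 11, so the seller can tell bidder 2 that it is 11. Now hold back bidder 1. Once the other two have accepted 99, the seller risks nothing by demanding 100 from him. In each case the difficulty comes from two rivals on the same side of the protected bidder in the tie-breaking order.

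I show that no protocol escapes this difficulty. On any finite grid with at least three values, a credible second-price auction can protect bidder $i$ if and only if there are exactly three bidders and $i=2$ (Theorem~\ref{thm:main}). Bidders and the seller may randomize privately, and protection requires only that low values remain possible in the seller's eyes. In particular, it does not help to settle for a finite bound on the likelihood ratio between two low values.

The proof cannot rely on the first informative question, as the proof of Nakamura and Okamoto does. Unprotected bidders may be asked anything, and a random answer may be informative without identifying a value. Nor can the seller always postpone a question, since she cannot predict a random answer. I instead track the sets of values that remain possible. The deviations conduct separate continuations of the protocol with different bidders and coordinate only who wins.

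Ties account for the loss of the last protected bidder, but not for the rest. On any value set, including a continuum, at most one bidder can be protected (Theorem~\ref{thm:infinite}). The same is true of every efficient, incentive-compatible payment rule on a grid with at least seven values (Theorem~\ref{thm:general}). Both bounds are attained. Finally, the open question about payments has a negative answer. With three bidders, slightly perturbed prices make credibility compatible with the outcome-conditioned form of lower-tail privacy (Theorem~\ref{thm:code}).

\citet{RTK} identified cheating and disclosure as obstacles to second-price auctions. Credibility is due to \citet{AL}. Their characterization of ascending auctions assumes revenue optimality and strategy-proofness of the extensive form, and neither is assumed here. \citet{BS} and \citet{HH} show that full privacy is unattainable under second pricing, and \citet{GT} compare privacy from the seller with privacy from other bidders. Protecting a bidder by delaying his entry is the idea behind the ascending-join protocol of \citet{HH}; see \citet{CWZ} on its maximality. Lower-tail privacy and the model of private queries come from \citet{NO}, and I indicate below where I adapt their arguments. The constructions are in the Appendix.

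\section{Protocols, Protection, and Credibility}\label{sec:model}

There is one object and a set $N=\{1,\ldots,n\}$ of $n\ge3$ bidders with quasilinear utility. Values lie in a common set $V\subseteq[0,\infty)$ with at least three elements. A smaller index has higher \emph{priority}. Let $w(v)$ be the highest-priority bidder among those with the highest value, and let $\ell(v)=\max_{j\ne w(v)}v_j$. A rule $F=(w,t)$ gives the object to $w(v)$ at price $t(v)$, and losers pay nothing. Unless stated otherwise, $F$ is the second-price rule $t=\ell$. When $V=\{a_0<\cdots<a_K\}$ is finite, so that $K\ge2$, I write $q$ for $a_q$ wherever only the order of values matters.

Bidder $i$'s \emph{type} consists of his value and a private random seed from a set $\Omega_i$. Every combination of types can occur. A query prescribes an answer, from an arbitrary set, for each type of its recipient. Bidders always answer as prescribed. A \emph{transcript} is a linearly ordered list of queries with their recipients and answers.

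\begin{definition}[Protocol]\label{def:protocol}
A \emph{procedure} assigns a transcript to each type profile and an outcome to each of these transcripts. Any two of its transcripts coincide up to a common query, which is answered differently in them. A \emph{protocol} $P$ for $F$ is a procedure whose outcome is always $F(v)$ and in which either all transcripts are finite or all seed sets are finite.
\end{definition}

This includes the finite deterministic trees of \citet{NO}, finite trees with random answers, and continuous ascending and descending clocks. Randomization by the seller is treated at the end of this section.

A \emph{history} is an initial segment of a transcript. It is \emph{possible at $v$} if it occurs at $v$ for some seeds. Bidder $i$'s \emph{support} $S_i(h)$ is the set of values with which, for some seed, he would give the answers recorded for him in $h$. Write $S(h)=\prod_iS_i(h)$. Three facts will be used throughout.

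\begin{enumerate}[label=(F\arabic*)]
\item A type profile generates $h$ exactly when each type is consistent with its own answers in $h$, because its transcript can depart from $h$ only through a different answer. Thus $h$ is possible exactly on $S(h)$, and $F$ is constant on $S(h)$ when $h$ is complete. An answer can shrink only the respondent's support.
\item If a transcript excludes a value from a support, there is a first answer that does so. This is clear for finite transcripts. With finitely many seeds, each type with that value has a first inconsistent answer by Definition~\ref{def:protocol}; take the last of these. For finite $V$, supports therefore change at only finitely many answers of each transcript.
\item For finite $V$, a transcript with second price $K$ ends with at least two supports equal to $\{K\}$. Otherwise it would also be possible at a profile with a lower price.
\end{enumerate}

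\subsection{Protection of a Single Bidder}

\begin{definition}[Protection]\label{def:protect}
A protocol \emph{protects} bidder $i$ if, whenever $\max\{v_i,v_i'\}<\ell(v)$, every transcript possible at $v$ is possible at $(v_i',v_{-i})$.
\end{definition}

Without seeds, this is the global protection of \citet{NO}, and their lower-tail contextual privacy is protection of every bidder. With seeds, it places no restriction on the probabilities of the possible transcripts.

\begin{lemma}[All low values or none]\label{lem:all}
Let $i$ be protected. If two of his opponents each have a value above $y$ in their supports at $h$, then $S_i(h)$ contains either all of $V\cap[0,y]$ or none of it.
\end{lemma}

\begin{proof}
Let $x,x'\in V\cap[0,y]$ with $x\in S_i(h)$. Choose $v\in S(h)$ with $v_i=x$ and two opponents above $y$, so that $\ell(v)>y$. Some transcript extending $h$ is possible at $v$. It is then possible at $(x',v_{-i})$, so $x'\in S_i(h)$.
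\end{proof}

\subsection{Safe Runs and Separate Continuations}

A bidder observes his own ordered queries and answers, whether he wins, and his payment. A \emph{run} is any procedure that always sells the object to exactly one bidder and charges no one else. It is \emph{safe} if each bidder's observation could always have arisen under $P$, given his own type and some types of his opponents.

\begin{definition}[Prior-free credibility]
A protocol is \emph{credible} if no safe run earns at least $t(v)$ at every type profile and more at some type profile.
\end{definition}

Sale is thus mandatory. Allowing the seller to withhold the object only adds deviations, so every impossibility below continues to hold. The constructions remain credible with withholding if $\min V>0$, since withholding then loses revenue.

The impossibility results also cover a seller who privately draws a protocol at random. She knows her draw, so protection from her must hold for each draw. A safe improvement after one draw is a safe improvement on the whole scheme.

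The deviations use one operation. To \emph{continue a group $G$ from $h$ against $u_{-G}$}, where $u_j\in S_j(h)$, the seller gives each $j\notin G$ a fictitious type that has value $u_j$ and is consistent with $h$. She then executes $P$ from $h$, sending the queries addressed to $G$ and answering the others herself. To \emph{finish} $G$ is to continue to the end. She may pause and later resume against other values from the current supports.

By (F1), a run is safe if each bidder is finished along some transcript and receives the allocation and payment that it prescribes for him. Different bidders may be finished along different transcripts, provided exactly one of them wins. Each deviation below follows $P$ unless a specified history is reached.

\begin{lemma}[Two substitutions]\label{lem:sub}
Let $P$ be credible and let $h$ be a history.
\begin{enumerate}[label=(\alph*)]
\item For any rule $F$: if $F$ does not depend on $v_i$ on $S(h)$, then $i$ pays the same price at all profiles in $S(h)$ at which he wins. This applies in particular when $S_i(h)$ is a singleton.
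\item For the second-price rule: if $i$ loses throughout $S(h)$, then $\ell$ does not depend on $v_i$ on $S(h)$.
\end{enumerate}
\end{lemma}

Part (a) adapts Lemma~2 of \citet{NO}, which builds on the pay-as-bid argument of \citet{AL}.

\begin{proof}
(a) Suppose $i$ wins at $u,u'\in S(h)$ with $t(u')<t(u)$. After $h$, finish everyone else against $u_i$. The resulting outcome is the true outcome $F(v)$. If it makes $i$ win at a price below $t(u)$, finish him from $h$ against $u_{-i}$, so that he wins and pays $t(u)$. Otherwise finish him from $h$ against any opponents' values consistent with the transcript just obtained, which gives him his outcome under $F(v)$. This safe run never loses revenue and gains at $u'$.

(b) Suppose $u\in S(h)$ and $x\in S_i(h)$ satisfy $\ell(x,u_{-i})<\ell(u)$. Let $s$ be the second-highest entry of $u_{-i}$. Since $i$ always loses, $\ell(v_i,u_{-i})=\max\{v_i,s\}$ for all $v_i\in S_i(h)$. Hence $u_i>\max\{x,s\}$. After $h$, finish $i$ against $u_{-i}$. He loses, and the price in this fictitious auction reveals $y=\max\{v_i,u_i\}\in S_i(h)$. Finish the others from $h$ against $y$. One of them wins and pays $\ell(y,v_{-i})\ge\ell(v)$, with strict inequality at $(x,u_{-i})$.
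\end{proof}

\section{Protecting One Bidder Lets the Seller Raise the Price}\label{sec:main}

\begin{theorem}[Who can be protected]\label{thm:main}
Let $V$ be finite with at least three values, and let $n\ge3$. There is a credible protocol for the second-price rule that protects bidder $i$ if and only if $n=3$ and $i=2$. In that case the protocol can be chosen finite and deterministic.
\end{theorem}

I first describe what the seller can extract once a bidder is known to have one of the two highest values. I then show that a protected bidder cannot have two rivals on the same side of him in the priority order. Throughout this section, $V$ is finite and $P$ is credible.

\subsection{A Bidder Near the Top}

\begin{lemma}[A guaranteed sale at $K-1$]\label{lem:top}
Suppose that $S_j(h)=\{K-1,K\}$ and that some $u\in S(h)$ has $w(u)=j$ and $u_j=\ell(u)=K-1$. Then
\begin{enumerate}[label=(\alph*)]
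\item $\ell(v)\ge K-1$ for every $v\in S(h)$;
\item $K\notin S_r(h)$ for every $r<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
No entry of $u$ equals $K$. Write $u^r$ for $u$ with its $r$th entry raised to $K$. After $h$, the seller proceeds as follows.

She finishes bidders $r=1,\ldots,j-1$ one at a time, each from $h$ against $u^j_{-r}$. Bidder $r$ wins exactly when $v_r=K$, and then he pays $K$. As soon as some $r$ wins, she finishes each bidder $r'>r$ from $h$ against $u^r_{-r'}$, and all of them lose.

Otherwise every $r<j$ has lost and has a value below $K$. She then continues $G=\{r:r>j\}$ from $h$ against $u^j_{-G}$. There are two cases.

\emph{Case 1: she reaches a history $h'$, possibly $h$, with $S_j(h')=\{K-1,K\}$ and $S_r(h')=\{K\}$ for some $r\in G$.} She pauses and finishes $j$ from $h$ against $u^r_{-j}$. He wins at price $K$ if $v_j=K$ and loses if $v_j=K-1$, so she learns $v_j$. She then finishes $G$ from $h'$ against $(u_1,\ldots,u_{j-1},v_j)$. If $v_j=K$, all members of $G$ lose. If $v_j=K-1$, one of them wins. He pays $K$ if two of them have value $K$, and $K-1$ otherwise. This payment is $\ell(v)$.

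\emph{Case 2: the transcript ends without such a history.} The fictitious $j$ wins, so all members of $G$ lose. None of them has value $K$. If one did, the price would be $K$, and by (F3) some support would become $\{K\}$. Since Case~1 did not occur, the first to do so would be $j$'s. At that history $j$ could win at price $K$. He could also win at a lower price, since every other support would contain a value below $K$. This contradicts Lemma~\ref{lem:sub}(a). Hence $\ell(v)\le K-1$. The seller finishes $j$ from $h$ against $u_{-j}$. With either value he wins and pays $K-1$.

This run is safe. After $h$ it earns at least $\max\{\ell(v),K-1\}$, so credibility gives (a). If $K\in S_r(h)$ for some $r<j$, it earns $K$ at $u^r$, where the prescribed price is $K-1$. This gives (b).
\end{proof}

\subsection{Two Rivals on the Same Side}

\begin{lemma}[Two rivals with higher priority]\label{lem:higher}
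No bidder $i\ge3$ is protected.
\end{lemma}

\begin{proof}
Suppose $i\ge3$ is protected. Take a transcript possible when $v_1=v_2=K$ and all other values are $0$. By Lemma~\ref{lem:all}, $S_i$ contains $0,\ldots,K-1$ throughout. By (F2) and (F3), there is a first history $h$ at which $S_j(h)\subseteq\{K-1,K\}$ for some $j\in\{1,2\}$. Every other support at $h$ contains a value at most $K-2$. Fix such values for the bidders other than $i$ and $j$.

With value $K$, bidder $j$ pays at most $K-2$ if $v_i=0$ and pays $K-1$ if $v_i=K-1$. Lemma~\ref{lem:sub}(a) therefore gives $S_j(h)=\{K-1,K\}$. But $j$ wins at price $K-1$ when $v_j=v_i=K-1$, so Lemma~\ref{lem:top}(a) rules out the price at $v_i=0$.
\end{proof}

The other side takes more work, because a rival may exclude the value $K-1$ while keeping both $K$ and lower values possible.

\begin{lemma}[Two rivals with lower priority]\label{lem:lower}
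No bidder $i\le n-2$ is protected.
\end{lemma}

\begin{proof}
Suppose $i\le n-2$ is protected. Put $j=n-1$ and $k=n$, so that $k$ loses every tie. Let $v^*$ give value $K$ to $i,j,k$ and value $0$ to everyone else.

\emph{Step 1: on every transcript possible at $v^*$, the first support to become $\{K\}$ is $k$'s, and at that history $S_i=V$ and $S_j=\{K-1,K\}$.} Some support becomes $\{K\}$ by (F3). If $i$ or $j$ were first, he could win at a price below $K$, and also at price $K$ by tying with $k$. This contradicts Lemma~\ref{lem:sub}(a), so $k$ is first. At that history $S_i$ contains $K$ and a lower value, so $S_i=V$ by Lemma~\ref{lem:all}. If $S_j$ contained a value at most $K-2$, then $v_i=0$ and $v_i=K-1$ would give $k$ two different winning prices. Thus $S_j=\{K-1,K\}$.

Fix one such transcript. Let $h$ and $g$ be the histories just before and just after the answer that reduces $j$'s support to $\{K-1,K\}$. No support is yet $\{K\}$, and $S_i(h)=S_i(g)=V$. The support $S_j(h)$ contains a value $x\le K-2$. Moreover, $K-1\notin S_k(g)$. Otherwise $j$ would win at price $K-1$ when $v_j=v_k=K-1$ and all other values are $0$, and Lemma~\ref{lem:top}(b) would exclude $K$ from $S_i(g)$. Hence
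\[
s:=\max\bigl(S_k(g)\setminus\{K\}\bigr)\le K-2.
\]

\emph{Step 2: a test for bidder $k$.} To \emph{test} $k$, continue him alone from $g$ against $v^*_{-k}$, pausing if his support becomes $\{K\}$. If $v_k<K$, there is no pause and he loses. If $v_k=K$, Step~1 shows that the pause occurs with $S_i=V$ and $S_j=\{K-1,K\}$. The seller may then finish him as a loser, against $v^*_{-k}$. She may instead finish him as a winner at price $K-1$, against $K-1$ for $j$ and $0$ for the rest. Since $k$ loses ties, this is at least any price he could owe. The test is also available when the actual history is $h$, because $k$'s conversation is the same in $h$ and $g$.

\emph{Step 3: $S_k(h)=S_k(g)=\{s,K\}$.} After $g$, let the seller test $k$. If $v_k=K$, she finishes the others from $g$ against $K$, and sells to $k$ at $K-1$ if none of them wins. If $v_k<K$, she finishes the others from $g$ against $s$. Value $s$ loses to $j$, so one of them wins and pays $\ell(s,v_{-k})\ge\ell(v)$. This safe run never loses revenue. If $S_k(g)$ contained some $s'<s$, it would gain when $v_j=K$, $v_k=s'$, and all other values are $0$.

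\emph{Step 4: a profitable run after $h$.} The seller continues everyone except $k$ from $h$ against $K$. She pauses at the first history $h'$, if any, at which $s\in S_k(h')$ but value $s$ loses against every profile in $S_{-k}(h')$.

If she pauses, she tests $k$, which reveals whether $v_k$ is $s$ or $K$. She then finishes the others from $h'$ against $v_k$. If one of them wins, he pays $\ell(v)$ and she makes $k$ lose. Otherwise $v_k=K$, and she sells to $k$ at $K-1\ge\ell(v)$.

Let $p=\max_{r\ne k}v_r$. The pause must occur whenever $s\le p<K$. Indeed, value $K$ then wins against $v_{-k}$ and value $s$ loses, so the uninterrupted continuation would exclude $s$ at some answer. Just after that answer, $S_k=\{K\}$. By Lemma~\ref{lem:sub}(a), every profile in $S_{-k}$ then has maximum $p$ or $K$, and value $s$ loses against all of them. The history just before that answer thus meets the condition for pausing.

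If the transcript ends without a pause, then either $p=K$ or $p<s$. In the first case, another bidder wins and pays $K$. The seller finishes $k$ from $h$ against $v^*_{-k}$, and he loses. In the second case, all the others lose. She finishes $k$ from $h$ against opponents' values consistent with that transcript. Their maximum is $p$, so with either value he wins and pays $p=\ell(v)$.

This run is safe and never loses revenue. Now take $v_i=K-2$, $v_j=x$, $v_k=K$, and all other values $0$. This profile lies in $S(h)$ and has $s\le p=K-2$. The seller pauses and earns $K-1$ instead of $K-2$, contradicting credibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:higher} and~\ref{lem:lower}, a protected bidder satisfies $n-1\le i\le2$. Hence $n=3$ and $i=2$. Proposition~\ref{prop:seats} in Appendix~\ref{app:constructions} supplies a protocol for this case.
\end{proof}

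If every type profile has positive probability, the deviations behind Theorem~\ref{thm:main} strictly raise expected revenue.

\section{Infinite Value Sets}\label{sec:infinite}

On a compact interval, a continuous descending clock that stops at the second acceptance protects every bidder. The preceding argument does not apply there, because there is no second-highest possible value. An unbounded set does not even have a highest one.

\begin{theorem}[Arbitrary values]\label{thm:infinite}
For every $V$ with at least three elements and every $n\ge3$, a credible protocol for the second-price rule protects at most one bidder. If $V$ is a compact interval, any one bidder can be protected by a credible deterministic protocol.
\end{theorem}

The reason is that two protected bidders must give up their high values almost in step. The next lemma holds for any rule.

\begin{lemma}[Joint descent]\label{lem:descent}
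Let $i$ and $j$ be protected, let $k$ be a third bidder, and let $x<x'<x''<z$ be values. Take a transcript possible when $k$ has value $z$ and everyone else has value $x$, and suppose it excludes $x'$ for $i$ or $j$. Just before the first such exclusion, $S_i$ and $S_j$ both contain $x$ and $x'$, and only $k$'s support contains a value above $x''$.
\end{lemma}

\begin{proof}
Say the exclusion is $i$'s. Just after it, $S_i$ contains $x$ but not $x'$, and $z\in S_k$. By Lemma~\ref{lem:all}, no bidder other than $i$ and $k$ has a value above $x'$ in his support. This was already true just before the answer. At that time, then, $S_j$ contained $x$ but not $x''$. Applying Lemma~\ref{lem:all} to $j$ shows that $S_i$ contained no value above $x''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By Theorem~\ref{thm:main}, we may assume that $V$ is infinite. Choose values $x_0<x_1<\cdots<x_5$. Suppose bidders $j<i$ are protected, and let $k$ be a third bidder. Take a transcript possible when $v_j=x_4$, $v_k=x_5$, and all other values are $x_0$. Its price is $x_4$, so it excludes $x_0$ for $j$. Let $h$ and $g$ be the histories just before and just after that exclusion. By Lemma~\ref{lem:all}, $S_i(h)=S_i(g)$ contains $x_0,\ldots,x_3$.

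Bidder $i$ loses throughout $S(g)$. To see this, note that $S_j(g)$ contains $x_4$ but not $x_0$, while $x_5\in S_k(g)$. Lemma~\ref{lem:all} gives $S_i(g)\subseteq[0,x_4]$. Suppose some $b\in S_j(g)$ were below an element of $S_i(g)$. Both $i$ and $k$ would then have values above $\max\{b,x_0\}$ in their supports, and Lemma~\ref{lem:all} would put $x_0$ in $S_j(g)$. So $v_j\ge v_i$ throughout $S(g)$, and $j$ has priority.

By Lemma~\ref{lem:sub}(b), the price does not depend on $v_i$ on $S(g)$. Hence every value in $S_k(g)=S_k(h)$ is at least $x_3$. Otherwise, take $v_k<x_3$, $v_j=x_4$, and value $x_0$ for any further bidders; raising $v_i$ from $x_0$ to $x_3$ would raise the price.

Return to $h$, where $x_0\in S_j(h)$ and hence, by Lemma~\ref{lem:all}, $x_1\in S_j(h)$. Extend $h$ to a transcript possible when $v_k=x_5$ and all other values are $x_0$. Its price is $x_0$, so it excludes $x_1$ for $i$ and $j$, and it does so after $h$. Lemma~\ref{lem:descent} gives a history extending $h$ at which all of $k$'s opponents have values at most $x_2$. There $k$ wins whatever his value, yet the prices $x_0$ and $x_1$ are both possible. This contradicts Lemma~\ref{lem:sub}(a).

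The second assertion is Proposition~\ref{prop:interval} in Appendix~\ref{app:constructions}.
\end{proof}

\section{Can Other Payment Rules Do Better?}\label{sec:general}

Let $V=\{a_0<\cdots<a_K\}$. Call a rule $F=(w,t)$ \emph{admissible} if it is dominant-strategy incentive compatible and ex post individually rational. The winner's \emph{threshold} $R(v)$ is the index of his smallest winning value against $v_{-w(v)}$. Comparing winning and losing reports shows that a rule is admissible exactly when the winner's payment depends only on his opponents' values and satisfies
\begin{equation}\label{eq:band}
a_{R(v)-1}\le t(v)\le a_{R(v)},
\end{equation}
with no lower bound when $R(v)=0$. Thresholds that differ by at least two therefore give different payments. The \emph{clinching price} is $t(v)=a_{R(v)}$.

Theorem~S1 of \citet{NO} shows that, with at least four values, no credible finite deterministic protocol for an admissible rule protects all bidders. With seven values, two protected bidders are already too many.

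\begin{theorem}[General payments]\label{thm:general}
Let $V$ be finite with at least seven values, and let $n\ge3$. A credible protocol for an admissible rule protects at most one bidder. Under the clinching price, any one bidder can be protected by a credible deterministic protocol.
\end{theorem}

\begin{proof}
Here $K\ge6$. Suppose $i$ and $j$ are protected, and let $k$ be the smallest other index. Let $u$ give value $K$ to $k$ and $0$ to everyone else. Obtain $u'$ from $u$ by raising the values of $i$ and $j$ to $2$. Bidder $k$ wins at both profiles. His thresholds are $0$ and $2$ if $k=1$, and $1$ and $3$ otherwise. Thus $t(u)\ne t(u')$.

Take a transcript possible when $i,j,k$ have value $K$ and the rest have value $0$. By Lemma~\ref{lem:all}, each of $S_i$ and $S_j$ is always $V$ or $\{K\}$. They cannot both end as $V$, since $t(u)\ne t(u')$. Say $S_i$ is the first of the two to become $\{K\}$, and let $h$ be the history just before it does.

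Suppose $S_k(h)$ contained a value at most $K-3$. By varying $v_j$, we could then give $i$ a threshold at most $K-2$ or a threshold of $K$. For the latter, take $v_j=K$ if $j>i$ and $v_j=K-1$ if $j<i$. This contradicts Lemma~\ref{lem:sub}(a) just after $i$'s answer. Hence every value in $S_k(h)$ is at least $K-2\ge4$.

Extend $h$ to a transcript possible at $u$. It is not possible at $u'$, so it excludes $2$ for $i$ or $j$, and it does so after $h$. Apply Lemma~\ref{lem:descent} with $(x,x',x'',z)=(0,2,3,K)$. It gives a history at which both $u$ and $u'$ are possible and $k$ wins whatever his value. His payment does not depend on his value, so Lemma~\ref{lem:sub}(a) gives $t(u)=t(u')$, a contradiction.

The second assertion is Proposition~\ref{prop:clinch} in Appendix~\ref{app:constructions}.
\end{proof}

Protection implies that a bidder's low values do not affect the outcome. \citet{NO} ask whether their impossibility for general payments survives without this invariance. For a deterministic protocol with transcript $z(v)$, the requirement that remains is that, for every $i$, $v$, and $v_i'$,
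\begin{equation}\label{eq:conditioned}
\max\{v_i,v_i'\}<\ell(v)\ \text{ and }\ F(v_i',v_{-i})=F(v)
\quad\Longrightarrow\quad z(v_i',v_{-i})=z(v).
\end{equation}
The impossibility does not survive, however fine the grid.

\begin{theorem}[Outcome invariance cannot be dropped]\label{thm:code}
Let $n=3$ and let $V$ be finite with at least three values. There are admissible rules, arbitrarily close to the clinching price, that have a credible finite deterministic protocol satisfying \eqref{eq:conditioned}.
\end{theorem}

Nakamura and Okamoto observe that writing losing values into the payment can make \eqref{eq:conditioned} vacuous. The difficulty is to keep the seller from choosing the most expensive code. In Appendix~\ref{app:code}, the price records when the winner was told that a rival had left. Telling him too early loses revenue if bidding reaches the top, and telling him too late loses revenue if bidding stops at once. This construction protects only bidder 2. The other bidders' low values are disclosed, but the disclosure changes the price and so does not violate \eqref{eq:conditioned}.

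\section{Conclusion}

On a finite grid with four or more bidders, credibility exposes every bidder's low values at some profile, and private randomization does not prevent this. Continuous values or clinching prices make room for one protected bidder. Neither a richer value set nor, on grids with at least seven values, another admissible payment rule makes room for a second.

These results concern guarantees that hold at every profile. They do not measure how often disclosure occurs, and on a continuum the seller's gain may be confined to a null set. Theorem~\ref{thm:code} refutes the general impossibility under \eqref{eq:conditioned} alone, but I have not determined whether that condition is compatible with credibility when there are four or more bidders and four or more values.

\appendix

\section{Credible Auctions That Protect One Bidder}\label{app:constructions}

The protocols in the Appendix have no seeds and are \emph{ascending}: each query asks whether a value is at least, or is above, some level, and a bidder who refuses never wins. In any safe run, the buyer therefore refuses nothing and pays at most his value. Raising his value leaves the run unchanged. The next lemma and the credibility argument in Proposition~\ref{prop:seats} adapt Appendix~A of \citet{NO}.

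\begin{lemma}[The highest bidder must buy]\label{lem:efficient}
Let $P$ be an ascending protocol for the second-price rule, and let $D$ be a safe run that never earns less than $\ell$. Then $D$ always sells to a bidder with the highest value. If $w=w(v)$ and $y\in V$ satisfies $\ell(v)<y\le v_w$, then $D$ proceeds identically at $v$ and $(y,v_{-w})$.
\end{lemma}

\begin{proof}
If the buyer $j$ had $v_j<v_w$, raising his value to $v_w$ would raise the prescribed price to $v_w$ and leave revenue at most $v_j$. This proves the first claim. It follows that $w$ buys at $(y,v_{-w})$, so raising his value to $v_w$ changes nothing.
\end{proof}

\paragraph{The two-seat protocol.} Let $n=3$ and let $V$ be finite. Bidder 1 starts in the \emph{high seat} and bidder 3 in the \emph{low seat}. At each level $q=1,\ldots,K$, ask first the low seat and then the high seat whether his value is at least $q$. A query names its level and the recipient's seat.
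\begin{enumerate}[label=(\roman*)]
\item The first bidder to refuse leaves. Bidder 2 takes his seat and receives the same query.
\item A second refusal, at level $q$, ends the auction. The remaining bidder wins and pays $q-1$.
\item If both seats accept $K$, the high seat wins and pays $K$.
\end{enumerate}
A bidder's \emph{last level} is the highest level he has accepted, or $0$ if there is none.

\begin{proposition}[Protecting the middle bidder]\label{prop:seats}
The two-seat protocol implements the second-price rule, protects bidder 2, and is credible. The winner's last level is $R(v)$.
\end{proposition}

\begin{proof}
\emph{Implementation.} The high seat always has priority over the low seat, and both occupants at the start of level $q$ have values at least $q-1$. Suppose the second refusal occurs at $q$. Both losers have values at most $q-1$, and the bidder who began this level in the refusing seat has value exactly $q-1$.

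If that seat is high, the survivor has accepted $q$, which is his threshold. If it is low, the survivor's last level is $q-1$. Any loser with priority over him left at an earlier level and has a value below $q-1$, so $q-1$ is his threshold. In both cases $\ell(v)=q-1$. If both seats accept $K$, the third bidder has either refused or is bidder 2, waiting while bidder 1 holds the high seat. The high seat is then the efficient winner, with threshold and price $K$.

\emph{Protection.} If $v_2<\ell(v)$, then $\ell(v)=\min\{v_1,v_3\}$. Bidder 2 is either never asked or is asked once, at level $\ell(v)+1$, and refuses. The transcript is the same for all such $v_2$.

\emph{Credibility.} Safety imposes the following restrictions. Each bidder's queries have consecutive levels and name a single seat. A winner in the high seat pays his last level, and a winner in the low seat pays one level less. Only bidder 1 can win without a query. A bidder in the high seat with value $K$ must win.

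Suppose a safe run $D$ never earns less than $\ell$ and earns more at $v$. Write $w=w(v)$ and $p=\ell(v)+1$. The buyer is $w$, and by Lemma~\ref{lem:efficient} his last level is at most $p$. He therefore holds the high seat and accepts a query at level $p$. For $j\ne w$, let $\lambda_j\le p-1$ be $j$'s last level when this query is sent.

Consider the profile $\bar v$ with $\bar v_w=p-1$ and $\bar v_j=\lambda_j$ for $j\ne w$. The run reaches the same query, and $w$ refuses. Some $j\ne w$ must buy, at a price of at least $\ell(\bar v)\ge\bar v_j$. A winner in the low seat pays less than his value, so $j$ holds the high seat. He already held it when the query was sent to $w$. For bidder 1 this is automatic. For bidder 2, winning requires $\lambda_2=\bar v_2\ge1$, so he had already been asked.

Now raise the values of both $w$ and $j$ in $\bar v$ to $K$. Neither had refused before the query at level $p$, so $D$ again sends it. Both bidders hold the high seat and have value $K$, so both must win. This is impossible.
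\end{proof}

\begin{proposition}[Continuous values]\label{prop:interval}
On $V=[L,U]$, for any $n\ge3$ and any $i$, some credible protocol for the second-price rule protects $i$.
\end{proposition}

\begin{proof}
Run a clock among the bidders other than $i$. At each $p$, rising continuously from $L$, ask the remaining bidders whether their values exceed $p$, in decreasing order of index. Remove those who refuse, and stop as soon as one bidder $k$ remains. He is the efficient winner in this group, and the stopping price $p^*$ is its second-highest value. Ask $i$ whether $v_i\ge p^*$. If he refuses, $k$ wins at $p^*$. Otherwise restart the clock at $p^*$ with $i$ and $k$, and charge the survivor the stopping price.

In each clock, the prices put to a bidder form an interval that is closed on the left. Two different transcripts thus have a first different answer, as Definition~\ref{def:protocol} requires. The outcome is the second-price outcome. If $v_i<\ell(v)$, then $\ell(v)=p^*$ and $i$ refuses his only query, so he is protected.

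Suppose a safe run never earns less than $\ell$ and earns $r>\ell(v)$ at $v$. Choose $y$ strictly between $\ell(v)$ and $r$. By Lemma~\ref{lem:efficient}, the buyer still pays $r$ when his value is $y$, which contradicts safety.
\end{proof}

\begin{proposition}[Clinching prices]\label{prop:clinch}
For finite $V$, any $n\ge3$, and any $i$, some credible protocol for the clinching price protects $i$.
\end{proposition}

\begin{proof}
Start with everyone active at level $0$. The \emph{leader} is the bidder with the highest last level, with ties broken by priority. Repeatedly select the active nonleader of largest index, except that $i$ is selected only when there is no other choice. Offer him the lowest level that would make him the leader. Remove him if he refuses or if there is no such level. When only the leader remains, he wins and pays his last level.

With that level he beats every opponent's value. If it is positive, it was the least level needed to overtake an earlier leader. It is therefore $R(v)$. When $i$ is first selected, all his opponents except the leader have been removed, and their values are at most the leader's level. If $v_i<\ell(v)$, he is thus removed at once, whatever $v_i$ is. So he is protected.

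Proposition~S1 of \citet{NO} states that, on an integer grid with mandatory sale, an implementation of the clinching price is credible if each bidder's offers strictly increase, refusers cannot win, and the winner pays his last level. These conditions hold here. All payments are grid points, so relabeling the grid preserves credibility.
\end{proof}

\section{Proof of Theorem~\ref{thm:code}}\label{app:code}

\paragraph{The rule.} Use the queries and allocation of the two-seat protocol. A query now also carries a \emph{mark}, seen by its recipient, if it comes after the first refusal or has level $K$. A bidder's \emph{code} is the level of his first marked query, or $0$ if he receives none. Fix $\varepsilon>0$ with $3(K+1)\varepsilon<\min_q(a_q-a_{q-1})$. A winner $i$ with last level $q\ge1$ and code $e$ pays
\begin{equation}\label{eq:code}
a_q-\varepsilon\bigl[i(K+1)-e\bigr].
\end{equation}
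If bidder 1 wins without a query, he pays $a_0$.

Say that $(i,q)$ \emph{beats} $(j,r)$ if $q>r$, or if $q=r$ and $i<j$. In that case every possible payment of $i$ with last level $q$ exceeds every possible payment of $j$ with last level $r$. For a fixed bidder and a fixed positive level, the payment strictly increases in the code.

The winner's last level is $R=R(v)$, so all his winning values generate the same transcript. His payment satisfies \eqref{eq:band} and tends to $a_R$ as $\varepsilon\to0$. The rule is therefore admissible. Put
\[
c_1=\min\{v_3+1,K\},\qquad c_2=\min\{v_1,v_3\}+1,\qquad c_3=\min\{v_1+2,K\}.
\]
From the order of queries, winner $w$'s code is $c_w$ if $c_w\le R$ and is $0$ otherwise. When bidder 2 wins, his code is always $c_2$.

\paragraph{Privacy.} Bidder 2 is protected as before. If $v_3<\ell(v)$, the winner's code is $v_3+1$. If $v_1<\ell(v)$, the code is $v_1+1$ when bidder 2 wins. It is $v_1+2$ when bidder 3 wins, since then $R=\ell(v)+1\ge v_1+2$. Changing a low value of bidder 1 or 3 to another low value thus keeps the winner and his level but changes his payment. Hence \eqref{eq:conditioned} holds.

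\paragraph{Credibility.} Let $D$ be a safe run that never earns less than $t$. By safety, each bidder's levels are consecutive, bidders 1 and 3 start at level 1, and a refusal ends a bidder's queries. All queries to bidder 2 are marked. The buyer pays the amount specified above for his last level and his code under $D$.

\emph{Step 1: only the code can differ.} The pair $(w(v),R)$ beats $(j,v_j)$ for every $j\ne w(v)$, so selling to $j$ would lose revenue. Thus $D$ always sells to $w(v)$. He still buys when his value is lowered to $R$, so the run is the same there and his last level is at most $R$. A lower level would lose revenue. It remains to show that his code never exceeds the prescribed one.

\emph{Step 2: permissible queries.} At any point of the run, let $\lambda_j$ be $j$'s last level so far. Then
\begin{equation}\label{eq:ask}
\text{$D$ asks $i$ at level $q$ only if $(j,\lambda_j)$ beats $(i,q-1)$ for some $j\ne i$.}
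\end{equation}
Otherwise the profile $(q-1,\lambda_{-i})$ would reach this query and its efficient winner would refuse, contrary to Step~1.

Until bidder 2 is contacted, \eqref{eq:ask} forces bidders 3 and 1 to alternate as in the protocol, with $\lambda_1\le\lambda_3\le\lambda_1+1$. It also forces bidder 2's first query to have level at most $\lambda_1+1\le c_2$. That level is his code, so $D$ never gains when he wins.

\emph{Step 3: no early marks.} Call the part of the run in which no one has refused and $\lambda_1\le K-2$ the \emph{opening}. Suppose $D$ sends a marked query in the opening, and consider the first one. Bidder 2 has not been contacted earlier, so by Step~2 its level is below $K$. According as its recipient is bidder 1, 2, or 3, take the profile
\[
(K,0,K),\qquad (K-1,K,K),\qquad\text{or}\qquad (K-1,0,K).
\]
This profile reaches the query, and the recipient wins there with prescribed code $K$. His code under $D$ is lower, so $D$ loses revenue. Hence no query in the opening is marked. In particular, bidder 2 is not contacted in it, and $D$ uses the protocol's recipients, levels, and marks throughout it.

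\emph{Step 4: no gain from bidders 1 and 3.} Let $w=w(v)\in\{1,3\}$, let $o$ be the other member of $\{1,3\}$, and write $c=c_w$. If $c>R$, all of $w$'s prescribed queries are unmarked and belong to the opening. By Steps~1 and~3, his code under $D$ is also $0$.

Suppose instead that $c\le R$ and that his code under $D$ exceeds $c$. Then $c<K$, and his queries through level $c$ are unmarked. Put $b=c$ if $w=1$ and $b=c-1$ if $w=3$. In the first case $v_3=c-1$, and in the second $v_1=c-2$. In both cases $R\ge c$ gives $v_2\ge b$, and $(2,b)$ beats both $(w,c-1)$ and $(o,v_o)$.

By \eqref{eq:ask}, bidder 2 is not asked above level $b$ before $w$'s query at level $c$. Lowering $v_2$ to $b$ therefore leaves the run unchanged through that query. At the new profile, $w$ wins with threshold $c$ and prescribed code $c\ge1$. Under $D$ his last level is $c$ by Step~1, so his code is $0$. Thus $D$ loses revenue, a contradiction.

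It follows that $D$ earns exactly $t(v)$ at every profile, so the protocol is credible. \qed

\begin{thebibliography}{9}

\bibitem[Akbarpour and Li(2020)]{AL}
Akbarpour, Mohammad, and Shengwu Li. 2020. ``Credible Auctions: A Trilemma.'' \emph{Econometrica} 88(2): 425--467.

\bibitem[Brandt and Sandholm(2008)]{BS}
Brandt, Felix, and Tuomas Sandholm. 2008. ``On the Existence of Unconditionally Privacy-Preserving Auction Protocols.'' \emph{ACM Transactions on Information and System Security} 11(2).

\bibitem[Chew, Wang, and Zheng(2026)]{CWZ}
Chew, Soo Hong, Wenqian Wang, and Zhiwen Zheng. 2026. ``Contextually Private Mechanisms: Comment.'' arXiv:2612.10351.

\bibitem[Gao and Tang(2026)]{GT}
Gao, Eric, and Eric Tang. 2026. ``Private From Whom? A Privacy Frontier for Auctions.'' arXiv:2511.10349.

\bibitem[Haupt and Hitzig(2026)]{HH}
Haupt, Andreas, and Zo\"e Hitzig. 2026. ``Contextually Private Mechanisms.'' arXiv:2112.10812.

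\bibitem[Nakamura and Okamoto(2026)]{NO}
Nakamura, Yuta, and Noriaki Okamoto. 2026. ``Protecting Losers Undermines Auction Credibility.'' arXiv:2610.12204.

\bibitem[Rothkopf, Teisberg, and Kahn(1990)]{RTK}
Rothkopf, Michael H., Thomas J. Teisberg, and Edward P. Kahn. 1990. ``Why Are Vickrey Auctions Rare?'' \emph{Journal of Political Economy} 98(1): 94--109.

\end{thebibliography}

\end{document}
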